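\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathtt{opt}}
\newcommand{\SBFC}{\textup{\texttt{SBFC}}\xspace}
\newcommand{\matroidSBFC}{\textup{\texttt{matroid}}-\textup{\texttt{SBFC}}\xspace}

\title{Matroid Certification with Correlations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We revisit \emph{Stochastic Boolean Function Certification} (\SBFC) for matroids. A random spanning set of a matroid with $n$ elements and rank $k$ is active, with arbitrary correlations between elements. The task is to fix a probing order that uncovers an active basis quickly in expectation. Ghuge, Moondra, and Singh \cite{GMS26} proved that this problem has an $O(\log n)$-approximation, and that ratio $o(\log n)$ is NP-hard already for partition matroids.

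    We give short proofs of both statements. For the upper bound, we show that the greedy rule of Azar and Gamzu \cite{AG11}, run on samples, costs at most $4H_k \cdot \OPT + 1$, where $H_k$ is the $k$th harmonic number. The proof consists of two counting inequalities that hold in every scenario, and one variance bound. It needs no linear program or concentration inequality, and none of the histograms, phases, or integrals in earlier analyses of this rule. For the lower bound, we reduce from Hitting Set using only the estimate $(1 - 1/m)^m < 1/2$.
\end{abstract}

\section{Introduction}

In \emph{Stochastic Boolean Function Certification} (\SBFC), a system of unreliable components is known to work, and we test components one after another until the working ones we have seen prove this. For example, given that the surviving links of a network keep it connected, we may wish to exhibit a spanning tree of surviving links. Failures can have common causes, so no independence is assumed.

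Ghuge, Moondra, and Singh \cite{GMS26} introduced the version in which the certificates are the bases of a matroid. Their main theorem determines its non-adaptive approximability up to a constant factor. Their algorithm solves a linear program of exponential size by stochastic gradient descent, calls submodular function minimization to obtain subgradients, and rounds the solution in epochs. Brody, Diwan, Hellerstein, and Lidbetter \cite{BDHL26} later obtained the upper bound by reducing to Submodular Ranking. This gives a greedy algorithm, and moves the work into the analysis of the greedy rule and of its sampling error. In this paper, we show that both can be handled from first principles in about a page.

\subsection{Problem definitions}\label{sec: definitions}

\noindent\textbf{Matroid-\SBFC.}
An instance consists of a matroid on a set $U$ of $n$ elements, with rank function $r$ and rank $k := r(U) \ge 1$, and a distribution $p$ on its spanning sets. The \emph{scenario} $S \sim p$ is the set of active elements. A \emph{non-adaptive} algorithm chooses an order $e_1, \ldots, e_n$ of $U$ without seeing $S$, and pays the \emph{cover time}
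\[
    C := \min\{t : r(S \cap \{e_1, \ldots, e_t\}) = k\}.
\]
Let $\OPT$ be the least expected cover time of any order. An $\alpha$-approximation algorithm satisfies $\E[C] \le \alpha \cdot \OPT$, where the expectation is over $S$ and the algorithm's own randomness.

\medskip
\noindent\textbf{Oracles.}
The matroid is given by an independence oracle, so a rank can be computed with at most $n$ queries. As in \cite{GMS26}, $p$ is given by a \emph{sampling oracle}, or by a \emph{joint probability oracle} that evaluates $q(U_0, U_1) := \Pr(S \cap U_0 = \emptyset,\ U_1 \subseteq S)$. Our algorithm needs only samples, which the second oracle can also supply (Appendix~\ref{sec: oracles}).

\subsection{Results and techniques}

We prove Theorem 1 of \cite{GMS26} in the following explicit form, where $H_k := 1 + \frac12 + \cdots + \frac1k \le 1 + \ln n$.

\begin{theorem}\label{thm: main}
    For every matroid and every distribution, non-adaptive \matroidSBFC can be approximated in polynomial time within factor $4H_k + 1 = O(\log n)$. If $\mathrm{P} \ne \mathrm{NP}$, then factor $o(\log n)$ cannot be achieved in polynomial time, even on partition matroids.
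\end{theorem}

The algorithm is randomized, as is that of \cite{GMS26}. As usual, hardness under $\mathrm{P} \ne \mathrm{NP}$ refers to deterministic algorithms. The same reduction excludes randomized algorithms, including those that draw samples, if $\mathrm{NP} \not\subseteq \mathrm{BPP}$.

The greedy rule is due to Azar and Gamzu \cite{AG11}. The \emph{gain} of an element is the fraction of the missing rank that it supplies, and each step picks an element of largest expected gain. Our contribution is the analysis, which \emph{multiplies the gain of step $t$ by $t$ and sums once}. In each scenario, the gains total $H_k$ and all arrive by time $C$, so this weighted sum is at most $H_k C$. On the other hand, step $t$ competes with the first $t/(2H_k)$ elements of the optimal order. These have total gain at least $1$ whenever $2H_k C^* < t \le C$, where $C^*$ is the cover time of the optimal order. Comparing the two counts gives $\E[C] - 2H_k \cdot \OPT \le \frac12 \E[C]$.

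The greedy choice is used just once, inside an expectation. It therefore suffices for the choice to be nearly best on average, and a variance bound shows that samples achieve this. There is no union bound, and no failure event to account for.

For hardness, each part of a partition matroid holds a copy of a Hitting Set instance, as in \cite{GMS26}. There, sets are assigned to parts by a random permutation, which calls for a second-moment argument. Assigning them independently removes that step.

\section{Related work}

For an explicitly listed distribution, our problem is a case of Submodular Ranking, with one function $A \mapsto r(S \cap A)/k$ for each scenario $S$. The use of Submodular Ranking for \matroidSBFC is due to \cite{BDHL26}. The same approach, with greedy scores estimated from samples, is applied to minimum spanning tree identification in \cite{DHKS26}.

We know of three earlier analyses of the greedy rule. Azar and Gamzu \cite{AG11} extend the histogram argument for Min-Sum Set Cover \cite{FLT04}, using a truncated instance for every step. Im, Nagarajan, and van der Zwaan \cite{INZ16} give a shorter proof that compares the numbers of uncovered functions at geometrically spaced times. Al-Thani, Cui, and Nagarajan \cite{ACN22} obtain the factor $4(1 + \ln Q)$ for integer-valued functions with goal value $Q$, in a more general adaptive setting. They bound the gain on every suffix of time from above and below by non-completion probabilities, and then evaluate a double integral.

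This last proof is the closest to ours. The harmonic bound on the total gain, the comparison with a slowed-down optimum, and the constant $4$ all come from this line of work. Our argument can be viewed as collapsing the integration of \cite{ACN22} into a single count within each scenario, after which suffixes and non-completion probabilities are no longer needed.

Finally, Chawla, Gergatsouli, Teng, Tzamos, and Zhang \cite{CGTTZ20} study the selection of a matroid basis in the correlated Pandora's Box problem. They give an LP-based $O(\log k)$-approximation, and a matching reduction from Set Cover to partition matroids. To the best of our knowledge, their reduction already has the product form used below, and we claim no novelty for that construction.

\section{Non-adaptive \texorpdfstring{\SBFC}{SBFC}}

Section~\ref{sec: upper} proves the upper bound in Theorem~\ref{thm: main}, and Section~\ref{sec: lower} proves the lower bound. Apart from the matroid axioms, the only outside result we use is the hardness of Hitting Set.

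\subsection{The greedy algorithm}\label{sec: upper}

For a scenario $S$, a set $A \subseteq U$, and an element $e \in U$, define the \emph{gain}
\[
    g_S(A, e) := \frac{r(S \cap (A \cup \{e\})) - r(S \cap A)}{k - r(S \cap A)},
\]
with $g_S(A, e) := 0$ if $r(S \cap A) = k$. Gains lie in $[0, 1]$, and elements of $A$ have gain $0$.

\begin{algorithm}[ht]
    \caption{\textsc{SampledGreedy}}\label{alg: greedy}
    \begin{algorithmic}[1]
        \State $A_0 \gets \emptyset$
        \For{$t = 1$ to $n$}
            \State draw $N := n^5$ fresh independent samples $S_1, \ldots, S_N$ from $p$
            \State choose $e_t \in U \setminus A_{t-1}$ to maximize $\hat\mu_t(e) := \frac1N \sum_{i=1}^N g_{S_i}(A_{t-1}, e)$
            \State $A_t \gets A_{t-1} \cup \{e_t\}$
        \EndFor
        \State \textbf{return} the order $e_1, \ldots, e_n$
    \end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem: greedy}
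    The cover time $C$ of the order returned by Algorithm~\ref{alg: greedy} satisfies $\E[C] \le 4H_k \cdot \OPT + 1$.
\end{lemma}

\paragraph{Proof of upper bound in Theorem~\ref{thm: main}.}
The algorithm is non-adaptive and runs in polynomial time, and $\OPT \ge 1$. Hence the upper bound follows from Lemma~\ref{lem: greedy}, which we now prove.

Fix an optimal order $o_1, \ldots, o_n$. Let $S \sim p$ be the true scenario, which is independent of the samples. Let $C$ and $C^*$ be its cover times under the greedy and optimal orders. Write $H := H_k$ and $g_t(e) := g_S(A_{t-1}, e)$. The first two claims hold for every outcome of $S$ and of the samples.

\begin{claim}\label{claim: harmonic}
    $\displaystyle \sum_{t=1}^n t \cdot g_t(e_t) \le H C$.
\end{claim}

\begin{proof}
    The rank of $S \cap A_t$ rises from $0$ to $k$ in $k$ unit steps, all at times $t \le C$. At these steps, $g_t(e_t)$ equals $\frac1k, \frac1{k-1}, \ldots, 1$ in turn. At every other step it is $0$.
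\end{proof}

\begin{claim}\label{claim: count}
    $\displaystyle C - 2H C^* \le \sum_{t=1}^n \ \sum_{1 \le j \le t/(2H)} g_t(o_j)$.
\end{claim}

\begin{proof}
    At least $C - 2HC^*$ integers $t$ satisfy $2HC^* < t \le C$. Since gains are non-negative, it suffices to show that the inner sum is at least $1$ for each such $t$.

    As $t \le C$, the missing rank $d := k - r(S \cap A_{t-1})$ is positive. The set $S \cap \{o_1, \ldots, o_{C^*}\}$ contains a basis, so $d$ of its elements extend a maximal independent subset of $S \cap A_{t-1}$ to a basis. Each of these $d$ elements raises the rank of $S \cap A_{t-1}$ on its own, and so has gain $1/d$. All of them appear in the inner sum, because $C^* < t/(2H)$.
\end{proof}

The third claim is the only one that uses how $e_t$ is chosen.

\begin{claim}\label{claim: sampling}
    For every step $t$ and every fixed $o \in U$, we have $\E[g_t(o)] \le \E[g_t(e_t)] + n^{-2}$.
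\end{claim}

\begin{proof}
    Condition on $A_{t-1}$, and let $\mu_t(e) := \E_{S \sim p}[g_S(A_{t-1}, e)]$ for $e \in U$. The vector $\hat\mu_t$ is non-negative and vanishes on $A_{t-1}$, so $e_t$ maximizes it over all of $U$. Thus
    \[
        \hat\mu_t(o) \le \hat\mu_t(e_t) \le \mu_t(e_t) + \|\hat\mu_t - \mu_t\|_2 .
    \]
    Now take expectations. Each coordinate $\hat\mu_t(e)$ has mean $\mu_t(e)$ and variance at most $1/N$. Hence the left side has mean $\E[g_t(o)]$, and by Jensen's inequality the norm has mean at most $\sqrt{n/N} = n^{-2}$. Finally, $\E[\mu_t(e_t)] = \E[g_t(e_t)]$, since $S$ is independent of the samples.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: greedy}]
    Take expectations in Claim~\ref{claim: count}. Then apply Claim~\ref{claim: sampling} to each term, followed by Claim~\ref{claim: harmonic} and the bound $\sum_{t=1}^n t \le n^2$:
    \[
        \E[C] - 2H \cdot \OPT
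        \ \le\ \sum_{t=1}^n \frac{t}{2H} \left( \E[g_t(e_t)] + \frac{1}{n^2} \right)
        \ \le\ \frac{\E[C]}{2} + \frac{1}{2H}.
    \]
    Since $H \ge 1$, this rearranges to $\E[C] \le 4H \cdot \OPT + 1$.
\end{proof}

\subsection{Hardness lower bound}\label{sec: lower}

An instance of Hitting Set consists of non-empty subsets $B_1, \ldots, B_m$ of a finite set $V$. A \emph{hitting set} is a subset of $V$ that meets every $B_i$, and $\tau$ denotes the least size of one. This is Set Cover with the roles of sets and elements exchanged. We use the following standard result \cite{RS97, DS14, Mos15}: \emph{there is a constant $c > 0$ such that approximating Hitting Set within factor $c \ln (m + |V|)$ is NP-hard.}

\begin{lemma}\label{lem: hardness}
    A polynomial-time $\alpha(n)$-approximation for non-adaptive \matroidSBFC on partition matroids yields a polynomial-time $4\alpha(2m|V|)$-approximation for Hitting Set.
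\end{lemma}

\paragraph{Reduction.}
Let $U := V \times \{1, \ldots, 2m\}$, so that $n = 2m|V|$. The parts are the $2m$ copies $V \times \{\ell\}$ of $V$, and a set is independent if it has at most one element in each part. Each part $\ell$ draws an index $i_\ell \in \{1, \ldots, m\}$ uniformly and independently, and its active elements are $B_{i_\ell} \times \{\ell\}$.

Every scenario is spanning, since the sets $B_i$ are non-empty. Both oracles can be implemented in polynomial time. Sampling is immediate, and $q(U_0, U_1)$ is the product, over the parts, of the fraction of indices consistent with $U_0$ and $U_1$ in that part.

\begin{proof}[Proof of Lemma~\ref{lem: hardness}]
    An order that starts with all $2m$ copies of a minimum hitting set finds an active element in every part within $2m\tau$ probes. Hence $\OPT \le 2m\tau$.

    Now take the order returned by the approximation algorithm, and let $C$ be its cover time. Call a part \emph{complete} at time $t$ if its elements among the first $t$ of the order form a copy of a hitting set. No part is complete at time $0$, all are complete at time $n$, and each step changes only one part. So we can compute a time $T$ at which exactly $m$ parts are complete. Output the smallest of the $m$ corresponding hitting sets. Its size $h$ is at most $T/m$.

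    In each of the other $m$ parts, the first $T$ probes miss the copy of some $B_i$. They therefore find no active element there with probability at least $1/m$, independently across parts. Since a basis needs an element of every part, $\Pr(C \le T) \le (1 - 1/m)^m < 1/2$. Thus $\E[C] \ge T/2$, and
    \[
        h \le \frac{T}{m} \le \frac{2\,\E[C]}{m} \le \frac{2\alpha(n) \cdot \OPT}{m} \le 4\alpha(n) \cdot \tau. \qedhere
    \]
\end{proof}

\paragraph{Proof of lower bound in Theorem~\ref{thm: main}.}
Suppose $\alpha(n) = o(\log n)$. Since $n \le (m + |V|)^2$, we have $12\alpha(n) \le c \ln(m + |V|)$ once $m + |V|$ exceeds a constant, and smaller instances can be solved by enumeration. For a deterministic algorithm, Lemma~\ref{lem: hardness} then gives $\mathrm{P} = \mathrm{NP}$.

For a randomized algorithm, the bound $h \le 2\,\E_S[C]/m$ holds for each order it may return, so $\E[h] \le 4\alpha(n)\tau$. By Markov's inequality, $h \le 12\alpha(n)\tau$ with probability at least $2/3$, which gives $\mathrm{NP} \subseteq \mathrm{BPP}$. \qed

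\begin{thebibliography}{CGTTZ20}

\bibitem[ACN22]{ACN22}
H.~Al-Thani, Y.~Cui, and V.~Nagarajan.
\newblock Minimum cost adaptive submodular cover.
\newblock arXiv:2208.08351, 2022.

\bibitem[AG11]{AG11}
Y.~Azar and I.~Gamzu.
\newblock Ranking with submodular valuations.
\newblock Symposium on Discrete Algorithms ({SODA}), 2011.

\bibitem[BDHL26]{BDHL26}
E.J.R.~Brody, H.~Diwan, L.~Hellerstein, and T.~Lidbetter.
\newblock On extensions of the unanimous vote problem.
\newblock arXiv:2609.36508, 2026.

\bibitem[CGTTZ20]{CGTTZ20}
S.~Chawla, E.~Gergatsouli, Y.~Teng, C.~Tzamos, and R.~Zhang.
\newblock Pandora's box with correlations: Learning and approximation.
\newblock Foundations of Computer Science ({FOCS}), 2020.

\bibitem[DHKS26]{DHKS26}
H.~Diwan, L.~Hellerstein, S.~Khanna, and J.~Song.
\newblock Stochastic minimum spanning tree identification with binary weights.
\newblock arXiv:2610.40844, 2026.

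\bibitem[DS14]{DS14}
I.~Dinur and D.~Steurer.
\newblock Analytical approach to parallel repetition.
\newblock Symposium on Theory of Computing ({STOC}), 2014.

\bibitem[FLT04]{FLT04}
U.~Feige, L.~Lov\'{a}sz, and P.~Tetali.
\newblock Approximating min sum set cover.
\newblock {\em Algorithmica}, 40:219--234, 2004.

\bibitem[GMS26]{GMS26}
R.~Ghuge, J.~Moondra, and M.~Singh.
\newblock Stochastic function certification with correlations.
\newblock arXiv:2604.02611, 2026.

\bibitem[INvdZ16]{INZ16}
S.~Im, V.~Nagarajan, and R.~van~der~Zwaan.
\newblock Minimum latency submodular cover.
\newblock {\em ACM Transactions on Algorithms}, 13(1):13:1--13:28, 2016.

\bibitem[Mos15]{Mos15}
D.~Moshkovitz.
\newblock The projection games conjecture and the {NP}-hardness of $\ln n$-approximating set-cover.
\newblock {\em Theory of Computing}, 11(7):221--235, 2015.

\bibitem[RS97]{RS97}
R.~Raz and S.~Safra.
\newblock A sub-constant error-probability low-degree test, and a sub-constant error-probability {PCP} characterization of {NP}.
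\newblock Symposium on Theory of Computing ({STOC}), 1997.

\end{thebibliography}

\appendix

\section{Sampling from a joint probability oracle}\label{sec: oracles}

We include the standard simulation, which also appears in \cite{GMS26}. Start with $U_0 = U_1 = \emptyset$ and visit the elements of $U$ in any order. Add the current element $e$ to $U_1$ with probability $q(U_0, U_1 \cup \{e\}) / q(U_0, U_1)$, and to $U_0$ otherwise. In either case, the probability of the choice made is the ratio of the new value of $q$ to the old one. These ratios telescope, so the process ends with $U_1 = S$ with probability $q(U \setminus S, S) = p(S)$. Each sample takes $O(n)$ oracle calls.

\end{document}
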